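\documentclass[preprint,prb,amssymb]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Sign reversal and decay laws of the interference quantum correction to conductivity beyond the diffusion regime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The weak localization correction $\delta\sigma$ in two dimensions is studied analytically beyond the diffusion regime, with both backscattering and nonbackscattering processes included. Three cases are considered: (i) isotropic scattering, which serves as a check; (ii) scattering through angles not exceeding $\theta_0$; (iii) the limit of small-angle scattering. In case (ii) the known $B^{-1/2}$ tail is replaced by $\delta\sigma\propto-\cos(\pi k/4)B^{-k/2}$, where $k$ is the integer part of $\pi/\theta_0$, and the amplitude is found explicitly. Anisotropy alone can therefore reverse the sign of the correction and make the magnetoconductance nonmonotonic. In case (iii) the correction decays at least as fast as $\exp(-cB^{1/3})$, and the exponent $1/3$ is optimal among bounds uniform in the dephasing rate. At strong dephasing it oscillates with the field, with a period set by the dephasing length.
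\end{abstract}

\maketitle

The interference of time-reversed closed paths lowers the conductivity of a disordered two-dimensional (2D) system, and a perpendicular magnetic field $B$ removes this correction. The effect is universal as long as the paths are diffusive.\cite{gork,Hik} For isotropic scattering it is also known in all classically weak fields.\cite{kaw,gorn} At high field only triangular paths survive, and $\delta\sigma\propto-B^{-1/2}$.\cite{dyak,gorn} Germanenko, Minkov, Sherstobitov, and Rut\cite{GMSR} found by simulation that anisotropic scattering makes the magnetoconductance saturate earlier. They traced this to a shortage of paths with small area, but did not determine the law of saturation. General expressions for anisotropic scattering are available,\cite{RA} and the problem has been solved for Dirac carriers, whose cross-section has only a few angular harmonics.\cite{NAT,GKO} There the high-field limit is still due to triangles, and a reversed sign is due to the Berry phase. To our knowledge, no other type of tail has been derived.

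Here we show that anisotropy changes the functional form of the correction and even its sign, with no spin-orbit coupling or Berry phase involved. The main results are the family of power laws (\ref{stair}), the oscillation law (\ref{osc}), and the bounds (\ref{upper}) and (\ref{lower}).

We work in the quasiclassical theory, so the limit $k_Fl\to\infty$ is taken before all others. The scatterers are uncorrelated, and lengths are measured in units of the transport mean free path $l$. As in Ref.~\onlinecite{GMSR}, we put $b=B/B_{tr}$ with $B_{tr}=\hbar/(2el^2)$, and $\gamma=l/l_\phi>0$ with $l_\phi=v_F\tau_\phi$. A closed path of length $L$ and algebraic area $S$ carries the factor $e^{-\gamma L}\cos bS$. We write
\[
\delta\sigma=-G_0F(b),\qquad G_0=e^2/(2\pi^2\hbar),
\]
so that $F>0$ means localization. The letters $c$ and $K$ denote positive constants that may change from line to line.

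Let the even function $w(\theta)$ be the scattering probability per unit length and unit angle, with $\int w(1-\cos\theta)d\theta=1$. Let $W(\theta)$ be the quasiprobability density of return to the starting point at an angle $\theta$ to the initial direction, integrated over the path length. Our starting point is the known description of weak localization as a change of the cross-section,\cite{gorn,GKO}
\begin{equation}\label{dw}
\delta w(\theta)=\frac{4\pi}{k_F}\Bigl[\delta(\theta-\pi)\!\int\! w(\theta'-\pi)W(\theta')d\theta'-w(\theta-\pi)W(\theta)\Bigr].
\end{equation}
The first term is coherent backscattering. The second is the nonbackscattering term, which keeps the total cross-section unchanged. Since $\delta\sigma=-\pi G_0k_F\int\delta w\,(1-\cos\theta)d\theta$, we have
\begin{equation}\label{F}
F=4\pi^2\int v(\varphi)W(\pi+\varphi)\,d\varphi,\qquad v(\varphi)=w(\varphi)(1-\cos\varphi).
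\end{equation}
For diffusive paths $W\simeq\ln(1/\gamma)/4\pi^2$ at $b=0$, and Eq.~(\ref{F}) gives the universal logarithm for every $w$.

Three systems will be treated. In system A the scattering is isotropic, $w=1/2\pi$. In system B the function $w$ is continuous, positive for $|\theta|<\theta_0$, and zero for $\theta_0<|\theta|\le\pi$. Its harmonics $w_m=\int we^{-im\theta}d\theta$ are assumed to satisfy $\Lambda=\sum_m|w_m|<\infty$. This describes Born scattering by a potential whose spectrum ends at the wave number $2k_F\sin(\theta_0/2)$. The value $\theta_0=\pi$ is allowed and covers system A and all smooth positive cross-sections. System C is the standard small-angle model of smooth disorder.\cite{AL} In it the direction $\theta$ performs Brownian motion with generator $\partial_\theta^2$ and $v(\varphi)=\delta(\varphi)$, so that $F=4\pi^2W(\pi)$.

In systems A and B a path consists of $n$ flights of lengths $r_i$ along the directions ${\bf e}_i={\bf e}(\theta_i)=(\cos\theta_i,\sin\theta_i)$. Thus $F=\sum_{n\ge3}F_n$, where
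\begin{equation}\label{Fn}
F_n=2\pi\!\int\!\prod_{i=1}^n d\theta_i\,dr_i\;\delta^2\Bigl(\sum_i r_i{\bf e}_i\Bigr)\,v(\theta_n-\theta_1-\pi)\prod_{i=1}^{n-1}w(\theta_{i+1}-\theta_i)\,e^{-zL}\cos bS
\end{equation}
and $z=w_0+\gamma$. Two-flight paths drop out because $v(0)=0$. The displacement in three flights has a bounded continuous density, since $e^{-zr}/r$ belongs to $L^{3/2}(\mathbb R^2)$. Each further flight brings a factor $w_0/z<1$, so the series converges absolutely.

The decisive parameter is the integer
\[
k=\lfloor\pi/\theta_0\rfloor .
\]
Apart from the null set of polygons lying on a line, a path can close only if its directions span more than $\pi$. This takes at least $k+1$ turns of the same sign. Hence $F_n=0$ for $n\le k+1$, and for $n=k+2$ all turns have the same sign and the polygon is convex.

These minimal polygons are easy to parametrize. Up to rotation and reflection, $0=\theta_1<\theta_2<\dots<\theta_n=\pi+\varphi$. Since $k\theta_0\le\pi$, the inner directions lie between $\varphi$ and $\pi$. Put $s_i=\sin\theta_i$ and $s_i'=\sin(\theta_i-\varphi)$ for $2\le i\le k+1$. The closure condition leaves the $k$ inner sides free, has Jacobian $\sin\varphi$, and gives
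\begin{equation}\label{geom}
r_1=\frac{\sum_i r_is_i'}{\sin\varphi},\qquad r_n=\frac{\sum_i r_is_i}{\sin\varphi},\qquad
2S=r_1r_n\sin\varphi+\sum_{i<j}r_ir_j\sin(\theta_j-\theta_i),
\end{equation}
where the sums run over the inner sides. Therefore
\begin{equation}\label{nu}
F_{k+2}=\int d\nu\,e^{-zL}\cos bS,\qquad
d\nu=8\pi^2w(\varphi)\tan\frac{\varphi}{2}\prod_{i=1}^{k+1}w(\theta_{i+1}-\theta_i)\;d\varphi\prod_{i=2}^{k+1}d\theta_i\,dr_i ,
\end{equation}
on the domain $0<\varphi<\theta_2<\dots<\theta_{k+1}<\pi$, $r_i>0$.

For system C we need one published estimate. The process $({\bf r},\theta)$ satisfies H\"ormander's condition uniformly. By the theorem of Kusuoka and Stroock,\cite{KS} its transition density over a path length $t$ is smooth and obeys
\begin{equation}\label{KS}
P_t\le Kt^{-p}e^{-c\Delta^2/t}\quad(t\le1),\qquad P_t\le K\quad(t\ge1).
\end{equation}
Here $p$ is a constant and $\Delta\in[0,\pi]$ is the angle between the initial and final directions. The second bound follows from the first by the Markov property.

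We begin with zero field and strong dephasing. In system B, $F_n(0)\propto z^{2-n}$ by scaling, so
\[
F(0)\simeq\gamma^{-k}\int d\nu\,e^{-L},\qquad\gamma\to\infty .
\]
In system C the decay is faster than any power. Measure lengths in units of $h=\gamma^{-1/2}$. The angle then has variance $2ht$, and a path of length $T$ is associated with the action
\[
I=\int_0^T\bigl(\dot\theta^2/4+1\bigr)dt,\qquad\theta(0)=0,\quad\theta(T)=\pi\ ({\rm mod}\ 2\pi),\quad\int_0^T{\bf e}(\theta)\,dt=0 .
\]
We first find the minimum $I_0$ of this action, and then show that it controls $F(0)$. The minimizer is the teardrop elastica, which is known in geometry.\cite{MMR} Elasticae play a similar role in the ring closure of stiff polymers.\cite{YS} A short derivation is given because we need the area as well.

A minimizer exists, since $I$ is lower semicontinuous and its sublevel sets are compact. With a Lagrange multiplier $\boldsymbol\lambda$ for closure, it satisfies $\ddot\theta=2\boldsymbol\lambda\cdot{\bf e}'(\theta)$. Because $T$ is free, it also satisfies $\dot\theta^2/4=1+\boldsymbol\lambda\cdot{\bf e}(\theta)$. Integrating the first equation over the loop gives $\dot\theta(T)=\dot\theta(0)$, and the second then gives $\lambda_x=0$. Up to reflection,
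\[
\dot\theta^2/4=1+\lambda\sin\theta,\qquad\lambda\ge0 .
\]
Three arcs of radius $1/2$ that turn by $-\pi/3$, $5\pi/3$, and $-\pi/3$ form an admissible path with $I=7\pi/3$. Since $I\ge\int|\dot\theta|dt$, the total turning of a minimizer is less than $3\pi$.

If $\lambda\le1$, then $\theta$ runs monotonically from $0$ to $\pm\pi$ and the path cannot close. So $\lambda=1/a$ with $a=\sin\alpha<1$, and $\theta$ oscillates between $-\alpha$ and $\pi+\alpha$. The direct passage $0\to\pi$ again does not close. The only other motion with $\dot\theta(T)=\dot\theta(0)$ and total turning below $3\pi$ is $0\to-\alpha\to\pi+\alpha\to\pi$. For this motion the condition $\int\sin\theta\,dt=0$ reads
\begin{equation}\label{a}
\int_0^\pi\frac{\sin\theta\,d\theta}{\sqrt{a+\sin\theta}}=4a^{3/2}\int_0^1\frac{u\,du}{\sqrt{(1-u)(1-a^2u^2)}} .
\end{equation}
The left side decreases with $a$ and the right side increases, so the root is unique. The root and the action are
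\[
a\approx0.462,\qquad I_0=\frac1{\sqrt a}\Bigl[\int_0^\pi\!\sqrt{a+\sin\theta}\,d\theta+4\!\int_0^\alpha\!\sqrt{a-\sin\theta}\,d\theta\Bigr]\approx6.05 .
\]
The equation of motion also gives $\dot\theta=\dot\theta(0)+2x/a$. Multiplying by $\sin\theta$ and integrating over the loop, we get $2=(2/a)\oint x\,dy$. Thus the two mirror-image minimizers have areas $\pm a$.

To bound the weight of paths from above, let $E$ be a closed set of rescaled areas, and let $I_E$ be the least action of a closed path with area in $E$. Fix a small $\eta$ and a large $R$. By Eq.~(\ref{KS}), paths with $T>R$ or $T<\eta$ weigh at most $Ke^{-R/h}+Ke^{-c/(\eta h)}$. From each of the other paths remove the last piece of length $\eta$. The transition density of this piece is at most a power of $1/h$. It contains an extra factor $e^{-c/(\sqrt\eta\,h)}$ if the piece turns by more than $\eta^{1/4}$. Otherwise the rest of the path meets the conditions on position, direction, and area to within $\eta^{1/4}$.

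Schilder's theorem\cite{DZ} bounds the probability of a closed set of Brownian paths by $\exp\{-[\inf\int\dot\theta^2dt/4-o(1)]/h\}$. Apply it to the rest of the path, let $h\to0$, and then let $\eta\to0$ and $R\to\infty$. By compactness of the sublevel sets of $I$, the paths with area in $E$ weigh at most $e^{-[I_E-o(1)]/h}$.

For a lower bound, take $T$ within $h$ of its optimal value. Write $\theta$ as the minimizer, dilated to length $T$, plus a Brownian bridge $\beta$. This shift costs a factor $\exp[-I_0/h-O(1+\max|\beta|/h)]$. Split $\beta=Z_1f_1+Z_2f_2+\beta_\perp$ into independent Gaussian parts, where $f_1$ and $f_2$ are narrow bumps at two points with nonparallel tangents. With probability at least $1/2$ we have $\max|\beta_\perp|\le K\sqrt h$. The implicit function theorem then gives a solution $Z_{1,2}=O(\sqrt h)$ of the closure condition, with bounded Jacobian. Integrating the closure $\delta$ function over $Z_{1,2}$ yields $F(0)\ge\exp[-I_0/h-O(h^{-1/2})]$. The two bounds together show that in system C
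\begin{equation}\label{zero}
\ln F(0)=-[I_0+o(1)]\sqrt\gamma,\qquad\gamma\to\infty .
\end{equation}

We turn next to the distribution of areas, whose Fourier transform is $F(b)$.\cite{our1} In system C we have $I_E>I_0$ whenever $E$ excludes $\pm a$. At strong dephasing the distribution therefore collapses into two peaks at $S=\pm a/\gamma$.

In system B the measure $\nu$ is homogeneous of degree $k$ in the side lengths, and $S$ is homogeneous of degree 2. Hence the area density of the minimal polygons at small $|S|$ is
\begin{equation}\label{amp}
\frac{{\cal A}\,|S|^{k/2-1}}{2\Gamma(k/2)},\qquad{\cal A}=\int d\nu\,e^{-S}.
\end{equation}
For $k=1$ this is the known $|S|^{-1/2}$ law.\cite{dyak} For $k\ge3$ the density vanishes at $S=0$.

The amplitude ${\cal A}$ is positive, because the integrand is positive when all turns are close to $(\pi+\varphi)/(k+1)$ and $\varphi$ is small. It is also finite. By Eq.~(\ref{geom}), $S\ge\sum_ir_i^2s_is_i'/(2\sin\varphi)$, and $\sin\varphi\le s_i+s_i'$. The integral over each $r_i$ is thus at most $K(1/\sqrt{s_i}+1/\sqrt{s_i'})$. Its integral over $\varphi<\theta_i<\pi$ is at most $K\sqrt{\pi-\varphi}$. It follows that
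\[
{\cal A}\le K\int_0^\pi\tan(\varphi/2)\,(\pi-\varphi)^{k/2}d\varphi<\infty .
\]

We can now find the magnetoconductance. For system B, at any fixed $\gamma$, we shall show that
\begin{equation}\label{stair}
\frac{\delta\sigma(b)}{G_0}=-\Bigl[{\cal A}\cos\frac{\pi k}{4}+o(1)\Bigr]b^{-k/2},\qquad b\to\infty .
\end{equation}
In Eq.~(\ref{nu}) write $\cos bS={\rm Re}\,e^{ibS}$ and rotate the overall scale of the polygon by $e^{i\pi/4}$ in the complex plane. This is allowed because $L$ and $S$ are positive. It gives
\begin{equation}\label{rot}
F_{k+2}=b^{-k/2}\,{\rm Re}\Bigl[e^{i\pi k/4}\int d\nu\,\exp\bigl(-S-e^{i\pi/4}\varepsilon L\bigr)\Bigr],\qquad\varepsilon=z/\sqrt b .
\end{equation}
The integral tends to ${\cal A}$ by dominated convergence, which produces the term shown in Eq.~(\ref{stair}).

It remains to prove that all longer paths together contribute less. This is not obvious, since self-intersecting polygons can be large and still have zero algebraic area. We use the Landau-level representation of Refs.~\onlinecite{kaw} and \onlinecite{GKO}. Let $[X,Y]=i$, and represent a flight by the operator $U({\bf r})=\exp[-i\sqrt b\,(r_xX+r_yY)]$. The product of these operators along a path equals $e^{\pm ibS}$ times the operator of the total displacement, with $S$ the area closed by the chord. In the oscillator basis $|N\rangle$,
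\[
\sum_N\kappa^N\langle N|U({\bf r})|N\rangle=\frac{1}{1-\kappa}\exp\Bigl[-\frac{br^2(1+\kappa)}{4(1-\kappa)}\Bigr]\to\frac{2\pi}{b}\delta^2({\bf r})\qquad(\kappa\to1).
\]
The closure condition in Eq.~(\ref{Fn}) thus becomes a trace. The limit is legitimate because the displacement density is bounded and continuous for $n\ge3$, and the sums below converge absolutely.

Integration over $r_i$ turns a flight into the matrix $b^{-1/2}e^{i(N-N')\theta_i}G_{NN'}$, where $G=(\varepsilon+iX)^{-1}$. Expanding $w$ and $v$ in harmonics and integrating over the angles, we obtain
\begin{equation}\label{LL}
F_n=b^{1-n/2}\sum_{m_1,\dots,m_n}(-1)^{m_n}v_{m_n}w_{m_1}\cdots w_{m_{n-1}}\sum_{J=-\infty}^{\infty}\prod_{i=1}^nG_{J+m_{i-1},\,J+m_i}.
\end{equation}
Here $m_0=m_n$, and elements with a negative index are zero.

The estimate we need is, for all $\varepsilon>0$,
\begin{equation}\label{G}
|G_{NN'}|\le2\,[1+\min(N,N')]^{-1/2}.
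\end{equation}
The matrix $G$ is symmetric, and its columns obey
\[
\varepsilon G_{jN}+i\sqrt{j/2}\;G_{j-1,N}+i\sqrt{(j+1)/2}\;G_{j+1,N}=\delta_{jN}.
\]
For $j\ge N$ a column is proportional to the square-summable solution
\[
G_{j0}=\frac{(-i)^jM_j}{\sqrt{2^jj!}},\qquad M_j=\int_0^\infty t^je^{-\varepsilon t-t^2/4}dt .
\]
So $G_{jN}=-i\rho_jG_{j-1,N}$ for $j>N$, with $\rho_j=M_j/(\sqrt{2j}\,M_{j-1})$. Integration by parts gives $jM_{j-1}=\varepsilon M_j+M_{j+1}/2$. With the Cauchy--Schwarz inequality this yields $M_j^2\le M_{j-1}M_{j+1}\le2jM_{j-1}^2$. Hence $\rho_j\le1$, and $|G_{jN}|\le|G_{NN}|$ for $j\ge N$.

The row $j=N$ gives
\[
1/G_{NN}=\varepsilon+\sqrt{(N+1)/2}\;\rho_{N+1}+\Sigma_N,\qquad\Sigma_0=0,\quad\Sigma_N=\frac{N}{2(\varepsilon+\Sigma_{N-1})}\ge0 .
\]
For $N\ge1$ the first two terms add up to $\sqrt{N/2}/\rho_N$, so $0<G_{NN}\le\sqrt{2/N}$. Also $G_{00}=M_0\le\sqrt\pi$. This proves Eq.~(\ref{G}).

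By Eq.~(\ref{G}) and H\"older's inequality, the sum over $J$ in Eq.~(\ref{LL}) is at most $2^n\zeta(n/2)$ in modulus, whatever the $m_i$. Since $\sum|v_m|\le2\Lambda$,
\begin{equation}\label{rem}
|F_n|\le2\zeta(3/2)\,b\,\bigl(2\Lambda/\sqrt b\,\bigr)^n,\qquad n\ge3 .
\end{equation}
For $b\ge16\Lambda^2$, all terms with $n\ge k+3$ therefore add up to at most $4\zeta(3/2)(2\Lambda)^{k+3}b^{-(k+1)/2}$. This completes the derivation of Eq.~(\ref{stair}).

System A provides a check. Put $g_j=4^{-j}\binom{2j}{j}$. As $\varepsilon\to0$, the odd diagonal elements of $G$ and the elements $G_{2j,2j-1}$ vanish, while $G_{2j,2j}\to\sqrt\pi\,g_j$ and $G_{2j,2j+1}^2\to-2/(2j+1)$. Equation (\ref{LL}) gives
\[
\sqrt b\,F\to\sqrt\pi\sum_{j\ge0}g_j\Bigl(\pi g_j^2-\frac1{2j+1}\Bigr)=\frac{\pi^{5/2}}{\Gamma(3/4)^4}-\frac{\pi^{3/2}}{2}\approx4.97 ,
\]
in agreement with the numerical value 4.96 of Ref.~\onlinecite{gorn}.

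For $k=2,6,10,\dots$ the cosine in Eq.~(\ref{stair}) vanishes, and the next order is needed. Let $\theta_0\ne\pi/k$. Then all $s_i$ and $s_i'$ are at least $\sin(\pi-k\theta_0)>0$, so ${\cal A}_1=\int d\nu\,Le^{-S}$ is finite and positive. Also, the elements of $G$ have limits as $\varepsilon\to0$. By Eqs.~(\ref{LL}) and (\ref{G}), $b^{(k+1)/2}F_{k+3}$ then tends to a constant ${\cal A}_2$ independent of $\gamma$. Equations (\ref{rot}) and (\ref{rem}) give
\[
F=\Bigl[{\cal A}_2-(w_0+\gamma){\cal A}_1\cos\frac{\pi(k+1)}4+o(1)\Bigr]b^{-(k+1)/2}.
\]
The coefficient vanishes for at most one value of $\gamma$.

The $B^{-1/2}$ law thus holds precisely when $\theta_0>90^\circ$. The correction is \emph{positive} at high field whenever $k\equiv3,4,5\pmod 8$. For example,
\[
\frac{\delta\sigma}{G_0}\simeq+\frac{{\cal A}}{\sqrt2\,b^{3/2}}\quad(45^\circ<\theta_0\le60^\circ),\qquad
\frac{\delta\sigma}{G_0}\simeq+\frac{{\cal A}}{b^{2}}\quad(36^\circ<\theta_0\le45^\circ).
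\]
Since $\delta\sigma(0)<0$, the magnetoconductance $\Delta\sigma=\delta\sigma(b)-\delta\sigma(0)$ then overshoots its saturation value and passes through a maximum. This happens at every dephasing rate.

The sign reversal does not rely on $w$ being exactly zero at large angles. At fixed $B$ and $l_\phi$, the series (\ref{Fn}) is continuous in $w$ in the uniform norm. Add a small positive constant to a cross-section with $k=4$. The correction stays positive at a chosen field, but its far tail now has $k=1$ and is negative. One can repeat this step, adding ever smaller and wider cross-sections with $k=8j+4,\,8j,\dots,4,\,1$. This gives smooth, strictly positive cross-sections for which $\delta\sigma(b)$ changes sign more than any prescribed number of times.

In system C the two peaks of the area distribution give at once
\begin{equation}\label{osc}
\frac{\delta\sigma(b)}{\delta\sigma(0)}\to\cos\frac{ab}{\gamma},\qquad\gamma\to\infty,
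\end{equation}
uniformly for bounded $b/\gamma$, with $a\approx0.462$ defined by Eq.~(\ref{a}). A homogeneous film thus shows oscillations like those of a ring, with the period $\pi\hbar/(a\,e\,l\,l_\phi)$ in $B$. Their amplitude (\ref{zero}) is exponentially small.

At arbitrary dephasing, system C has no power-law tail at all. There are absolute constants $c$ and $K$ such that
\begin{equation}\label{upper}
|\delta\sigma(b)|\le KG_0\,(1+1/\gamma)\exp(-c\,b^{1/3}),\qquad b\ge1,\ \gamma>0 .
\end{equation}
The reason is that a path either turns within a distance $b^{-1/3}$, which is improbable, or stays nearly straight and is dephased by its own transverse fluctuations.

For the proof, write the magnetic phase as $b\int x\,dy$. Stop the path when $|\theta|$ reaches a fixed small angle $\chi$ or when $x$ reaches $x_1=b^{-1/3}$, whichever occurs first. By the Markov property and Eq.~(\ref{KS}), the continuation contributes a factor that depends only on the stopping point and has modulus at most $K(1+1/\gamma)$. The paths stopped at $|\theta|=\chi$ have length at most $x_1/\cos\chi$, so their probability is at most $Ke^{-c/x_1}$.

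The other paths, with their phases and dephasing factors, define a complex measure $\omega(dy,d\theta)$ on the line $x=x_1$. It suffices to bound its total variation $\|\omega\|$. Using $x$ as the evolution variable, we write its Fourier transform in $y$ as
\[
\omega_q(d\theta)=\Bigl\langle\exp\int_0^{x_1}\Bigl[i(q+bx)\tan\theta-\frac{\gamma}{\cos\theta}\Bigr]dx\;;\ |\theta|<\chi\text{ throughout},\ \theta(x_1)\in d\theta\Bigr\rangle .
\]
We claim that
\begin{equation}\label{claim}
\|\omega_q\|\le Ke^{-c/x_q},\qquad x_q=\min\bigl(b^{-1/3},|q|^{-1/2}\bigr).
\end{equation}
Since $|y|\le\tan\chi$, this gives $\|\omega\|\le K\int\|\omega_q\|dq\le Ke^{-cb^{1/3}}$, and hence Eq.~(\ref{upper}).

Evolution in $x$ cannot increase the total variation, so in proving Eq.~(\ref{claim}) we may replace $x_1$ by $x_q$. Put $\xi=\int_0^\theta\sqrt{\cos\theta'}\,d\theta'$ and $u(\xi)=\cos^{1/4}\theta$. The generator of the motion in $x$ is
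\[
(\cos\theta)^{-1}\partial_\theta^2=u^{-1}\bigl(\partial_\xi^2-u''/u\bigr)u .
\]
By the Feynman--Kac formula, the integral of a test function $|g|\le1$ against $\omega_q$ is the average of
\begin{equation}\label{FK}
(gu)\bigl(\xi(x_q)\bigr)\exp\int_0^{x_q}\Bigl[i(q+bx)\tan\theta-\frac\gamma{\cos\theta}-\frac{u''}{u}\Bigr]dx
\end{equation}
over free Brownian paths $\xi(x)$, restricted to $|\theta|<\chi$. Choose $d$ so small that in the complex disk $|\xi|\le4d$ the functions $\theta(\xi)$ and $u''/u$ are analytic, ${\rm Re}\cos\theta>0$, and ${\rm Re}\,\partial_\xi\tan\theta\ge1/2$. Set $\chi=\theta(4d)$.

The maximum of $|q+bx|$ on $[0,x_q]$ is at least $\max(|q|,bx_q/2)\ge1/(2x_q^2)$, and it is attained at an end point. On the adjacent third of the interval, $q+bx$ keeps its sign and $|q+bx|\ge1/(6x_q^2)$. Let $f$ be the symmetric triangular function of height 1 supported on this third, so that $\int f\,dx=x_q/6$ and $\int f'^2dx=12/x_q$. Split $\xi=Zf+\beta$, where $Z$ is independent of $\beta$ and has density $\sqrt{3/(\pi x_q)}\,e^{-3Z^2/x_q}$. The end value $\xi(x_q)$ does not depend on $Z$.

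The events $\max|\beta|>d$ and $|Z|>2d$ have probability at most $Ke^{-c/x_q}$ and may be dropped. The restriction $|\theta|<\chi$ then holds automatically. For fixed $\beta$, expression (\ref{FK}) is analytic in the rectangle $|{\rm Re}\,Z|\le2d$, $|{\rm Im}\,Z|\le d$. If ${\rm Im}\,Z$ has the sign of $q+bx$ on the support of $f$, its modulus is at most
\[
K\exp\Bigl[-\tfrac12|{\rm Im}\,Z|\int|q+bx|f\,dx\Bigr]\le K\exp\Bigl[-\frac{|{\rm Im}\,Z|}{72x_q}\Bigr].
\]
Move the $Z$ contour to $|{\rm Im}\,Z|=\eta=\min(d,1/432)$ on this side. On the horizontal segment the integrand, with the Gaussian density included, is at most
\[
Kx_q^{-1/2}e^{(3\eta^2-\eta/72)/x_q}\le Kx_q^{-1/2}e^{-\eta/(144x_q)}.
\]
On the two vertical segments it is at most $Kx_q^{-1/2}e^{-9d^2/x_q}$. This proves Eq.~(\ref{claim}).

The exponent $1/3$ cannot be raised in a bound that is uniform in $\gamma\ge1$. Indeed, for all large $b_1$,
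\begin{equation}\label{lower}
\sup_{\gamma\ge1}\ \max_{b_1\le b\le2b_1}|\delta\sigma(b)|\ge G_0\exp(-Kb_1^{1/3}).
\end{equation}
To see this, let $Q(b)$ be the part of $F$ due to paths with $L\le9/\sqrt\gamma$. By Eq.~(\ref{KS}), $|F-Q|\le Ke^{-9\sqrt\gamma}$ for real $b$. By Eq.~(\ref{zero}), $Q(0)\ge e^{-7\sqrt\gamma}$ for large $\gamma$. Since $|S|\le L^2$, the function $Q$ is entire and $|Q(b)|\le Q(0)e^{81|b|/\gamma}$.

Now apply the maximum principle to $\ln|Q|$ in the disk $|b|<3b_1$ cut along $[b_1,2b_1]$. The harmonic measure of the cut, seen from the origin, is an absolute constant. Hence
\[
\max_{[b_1,2b_1]}|Q|\ge Q(0)\,e^{-K_1b_1/\gamma}
\]
with an absolute constant $K_1$. For $\gamma=(K_1b_1)^{2/3}$ the right side is at least $e^{-8\sqrt\gamma}$. This is much larger than $|F-Q|$, and Eq.~(\ref{lower}) follows.

In conclusion, beyond the diffusion regime neither the decay law nor the sign of the interference correction is universal. For bounded scattering angles both are governed by the number of collisions needed to reverse the velocity. For small-angle scattering the power laws give way to stretched-exponential decay, and to oscillations at strong dephasing. A fit to the isotropic theory, whose magnetoconductance approaches saturation from below as $B^{-1/2}$, cannot reproduce these features.

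These results are asymptotic, and they concern the range in which the correction is already small. They assume a constant dephasing rate and do not cover the correlated scatterers also simulated in Ref.~\onlinecite{GMSR}. For system C at a fixed small $\gamma$ we have established only the bound (\ref{upper}). The exact constant in its exponent, and the question of sign changes in that case, remain open.

\end{document}
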